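\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\lah}{\mathfrak{h}}
\newcommand{\lab}{\mathfrak{b}}
\newcommand{\laq}{\mathfrak{q}}
\newcommand{\las}{\mathfrak{s}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ImH}{\mathrm{Im}\,\bbH}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
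\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Multiplicity free systems and fundamental representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multiplicity free system consists of a reductive pair $(G,H)$ and a parabolic subgroup of $H$ that is spherical in $G$. Van Pruijssen classified these systems for non-symmetric pairs. We give a short proof of the classification, in which the list of reductive spherical pairs is the only input beyond textbook material. A positivity argument replaces $G$ by the stabilizer $S\subset H$ of one explicit vector, and the answer is then read from the restrictions to $S$ of the fundamental representations of $H$. Nine rows of the tables in the preprint of May 2014 turn out to be incorrect. We prove the corrected statement.
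\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

If an irreducible representation of a reductive subgroup $H\subset G$ induces to $G$ without multiplicities, then its spherical functions are simultaneous eigenfunctions of a commutative algebra of differential operators. In many cases they can be organized into matrix valued orthogonal polynomials \cite{HvP,vP,PvP}. Through the Borel--Weil Theorem, whole families of such representations arise from the following notion. All algebraic groups are defined over $\bbC$.

\begin{definition}
An action of a connected reductive group is spherical if a Borel subgroup has an open orbit, and a subgroup $F\subset G$ is spherical if the action of $G$ on $G/F$ is. Let $G$ be connected and semisimple, $H\subset G$ connected and reductive, and $P\subset H$ parabolic. Then $(G,H,P)$ is a multiplicity free system (MFS) if $P$ is spherical in $G$.
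\end{definition}

Allowing $G$ to be reductive gives nothing new, since its center lies in every Borel subgroup.

\begin{definition}
Let $H'$ be the commutator subgroup of $H$. The pair $(G,H)$ is strictly indecomposable if $(G,H')$ is not isogenous to a product of two pairs $(G_i,H_i')$ with $G_i\neq\{e\}$.
\end{definition}

In a MFS the subgroup $H$ is itself spherical. The strictly indecomposable spherical pairs were found by Kr\"amer \cite{Kramer} for $G$ simple, and by Brion \cite{Brion} and Mikityuk \cite{Mikityuk} otherwise. The MFSs were classified by He, Nishiyama, Ochiai and Oshima \cite{HNOO} for symmetric pairs, by Heckman and van Pruijssen \cite{HvP} in rank one, and by van Pruijssen \cite[Thm.~2.5]{vP} for non-symmetric pairs. The last result is our subject.

The proof in \cite{vP}, which is the only one we know of, uses both of the other classifications of MFSs. It also uses the theory of generic isotropy groups, Brion's criterion for subgroups of parabolic subgroups, the classification of spherical modules, and a stability theorem for branching multiplicities. We need none of these. Two elementary statements, Lemma \ref{lemma: borel} and Proposition \ref{prop: test}, reduce the problem to counting dimensions and decomposing a few small representations, mostly exterior powers.

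The theorem cannot be proved exactly as it is tabulated in the May 2014 version of \cite{vP}. Four rows there omit some MFSs, and five rows list triples that are not MFSs (Remark \ref{rk: corrections}). Theorem \ref{thm: main} is the corrected statement, for all the pairs in those tables. We have not compared it with the tables in the journal version of \cite{vP} or in the appendices of \cite{PvP}, and we claim no priority for the corrections.

The ingredients have the following sources. Proposition \ref{prop: fiber} is the fiber argument of \cite[\S2]{vP}; see \cite{KR} for a recent use with reductive subgroups. Lemma \ref{lemma: borel} takes the place of Panyushev's theorem on generic isotropy groups \cite{Panyushev}, and its proof is a moment map computation of the kind familiar from \cite{KN}. The first half of Proposition \ref{prop: test} is the mechanism behind the freeness of restricted branching monoids, as in Avdeev and Petukhov \cite{AP}. The second half is an infinitesimal piece of the local structure theorem \cite{BLV}. Our contribution is to show that these small pieces suffice.

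Section \ref{section: MFS} contains the reduction to a subgroup $S\subset H$ and the statement of the classification. The proof is completed in Section \ref{section: fundamental}. In Section \ref{section: center} we treat the triples that are indecomposable but not strictly so.

We use the following notation. Lie algebras are written in gothic letters, and $F^\circ$ is the identity component of $F$. The set of positive roots of $G$ is $R_G^+$, and $\Pi_H$ is the set of simple roots of $H$, numbered as in Bourbaki. For $I\subset\Pi_H$ let $P_I$ be the parabolic subgroup that contains the negative Borel subgroup and whose Levi subgroup has simple roots $\Pi_H\setminus I$. Thus $P_\emptyset=H$, and $I$ is the set called $J_H^c$ in \cite{vP}. We put
$$X_I=H/P_I,\qquad d=\dim H-|R_G^+|.$$
The fundamental representation attached to $\alpha\in\Pi_H$ is $V_\alpha$. We pass to finite covers when convenient, and let the central torus of $H$ act trivially on $V_\alpha$. Classical groups of size $\le0$ are trivial.

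\section{Multiplicity free systems}\label{section: MFS}

Fix compact real forms $H_0\subset G_0$, and let $\lah_0^\perp\subset\lag_0$ be the orthogonal complement of $\lah_0$ for the Killing form $\kappa$. For $\xi\in\lah_0^\perp$ the group $S=Z_H(\xi)^\circ$ is the complexification of the connected stabilizer of $\xi$ in $H_0$, so it is reductive. Let $B_S$ be a Borel subgroup of $S$. The vector $\xi$ is not required to be generic.

\begin{lemma}\label{lemma: borel}
There is a Borel subgroup $B\subset G$ with $(B\cap H)^\circ=B_S$.
\end{lemma}

\begin{proof}
Let $x\mapsto\bar x$ be the conjugation of $\lag$ with respect to $\lag_0$, and put $\zeta=\sqrt{-1}\,\xi$. The operator $\mathrm{ad}\,\zeta$ is self-adjoint for the inner product $-\kappa(x,\bar y)$. So $\lag$ is the orthogonal sum of its eigenspaces $\lag(c)$, $c\in\bbR$, and $\laq=\bigoplus_{c\ge0}\lag(c)$ is a parabolic subalgebra with Levi factor $\lag(0)$. Let $x=\sum x_c\in\lah\cap\laq$. Then $[x,\bar x]\in\lah$, and therefore
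$$0=\kappa(\zeta,[x,\bar x])=\kappa([\zeta,x],\bar x)=-\sum_{c\ge0}c\,\|x_c\|^2 .$$
Hence $x\in\lag(0)$, which shows that $\lah\cap\laq=\las$. Extend $\lab_S$ to a Borel subalgebra of $\lag(0)$ and add the nilradical of $\laq$. This gives a Borel subalgebra $\lab\subset\laq$ of $\lag$. The solvable algebra $\lab\cap\lah$ lies between $\lab_S$ and $\las$, so it equals $\lab_S$.
\end{proof}

\begin{proposition}\label{prop: fiber}
\textup{(a)} If $(G,H,P_I)$ is a MFS, then $\dim X_I\le d$.

\textup{(b)} Suppose that $\dim B_S=d$. Then $(G,H,P_I)$ is a MFS if and only if $X_I$ is $S$-spherical.
\end{proposition}

\begin{proof}
Part (a) is the inequality $\dim G/P_I\le\dim B$. For (b), take $B$ as in the lemma. Then $\dim BH=\dim B+\dim H-d=\dim G$, so the $B$-orbit of the base point of $G/H$ is open. The fiber of $G/P_I\to G/H$ over that point is $X_I$. Hence $B$ has an open orbit in $G/P_I$ if and only if $(B\cap H)^\circ=B_S$ has one in $X_I$.
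\end{proof}

We quote one classification result \cite{Kramer,Brion,Mikityuk}: \emph{up to isogeny and automorphisms of $G$, the non-symmetric strictly indecomposable spherical pairs are the pairs $(G,H)$ in Tables \ref{table1} and \ref{table2}.} Here $H=G$ counts as symmetric. The rows are numbered as in \cite{vP}.

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|l|}
\hline
No. & $G$ & $H$ & range & $d$ & $S$ & $I$\\
\hline
1a & $\SL_{m+n}$ & $\SL_m\times\SL_n$ & $m>n\ge3$ & $\binom{k+1}{2}+n-2$ & $(\bbC^\times)^{n-1}\times\SL_k$ & $\{\beta_1\},\{\beta_{n-1}\}$;\\
 & & & & & & $\{\alpha_1\},\{\alpha_{m-1}\}$ if $k\ge2$\\
\hline
1b & $\SL_{m+2}$ & $\SL_m\times\SL_2$ & $m>n=2$ & $\binom{k+1}{2}$ & $\bbC^\times\times\SL_k$ & $\{\beta_1\}$;\\
 & & & & & & $\{\alpha_1\},\{\alpha_{m-1}\}$ if $k\ge2$;\\
 & & & & & & every $\{\alpha_j\}$ if $k\ge3$\\
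\hline
1c & $\SL_{m+1}$ & $\SL_m$ & $m>n=1$ & $\binom{k+1}{2}-1$ & $\SL_k$ & every $\Pi_H\setminus\{\alpha_j\}$\\
\hline
2 & $\SL_{2n+1}$ & $\Sp_{2n}\times\bbC^\times$ & $n\ge2$ & $1$ & & $\emptyset$\\
3 & $\SL_{2n+1}$ & $\Sp_{2n}$ & $n\ge2$ & $0$ & & $\emptyset$\\
4 & $\Sp_{2p+2}$ & $\Sp_{2p}\times\bbC^\times$ & $p\ge1$ & $b_p$ & $\Sp_{2p-2}$ & $\emptyset$\\
5 & $\SO_{2n+1}$ & $\GL_n$ & $n\ge2$ & $0$ & & $\emptyset$\\
6 & $\SO_{4n+2}$ & $\SL_{2n+1}$ & $n\ge2$ & $2n$ & $(\SL_2)^n$ & $\{\alpha_1\},\{\alpha_{2n}\}$\\
7 & $\SO_{10}$ & $\Spin_7\times\SO_2$ & & $2$ & & $\emptyset$\\
8 & $\SO_9$ & $\Spin_7$ & & $5$ & $\SL_3$ & $\{\alpha_1\}$\\
9 & $\SO_8$ & $\G_2$ & & $2$ & & $\emptyset$\\
10 & $\SO_7$ & $\G_2$ & & $5$ & $\SL_3$ & $\{\alpha_1\},\{\alpha_2\}$\\
11 & $\E_6$ & $\Spin_{10}$ & & $9$ & & $\emptyset$\\
12 & $\G_2$ & $\SL_3$ & & $2$ & $\SL_2$ & $\{\alpha_1\},\{\alpha_2\}$\\
\hline
\end{tabular}
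\vspace{2mm}
\caption{$G$ simple. In no.~1, $k=m-n$, and the $\alpha_j$ and $\beta_j$ are the simple roots of $\SL_m$ and $\SL_n$. In both tables $b_p=p(p-1)$.}\label{table1}
\end{table}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|c|c|c|}
\hline
No. & $G\supset H$ & range & $d$ & $S$ & $I$\\
\hline
1 & $\SL_n\times\SL_{n+1}\supset\SL_n\times\bbC^\times$ & $n\ge2$ & $0$ & & $\emptyset$\\
\hline
2 & $\Sp_{2p+4}\times\Sp_4\supset\Sp_{2p}\times\Sp_4$ & $p\ge1$ & $b_{p-1}$ & $\Sp_{2p-4}$ & $\emptyset$\\
\hline
3 & $\SL_{n+2}\times\Sp_{2p+2}$ & $n\ge1$ & $\binom{n-1}{2}+b_p$ & $\GL_{n-2}\times\Sp_{2p-2}$ & $\emptyset$\\
 & $\quad\supset\GL_n\times\Sp_2\times\Sp_{2p}$ & & & & \\
\hline
4 & $\SO_n\times\SO_{n+1}\supset\SO_n$ & $n\ge3$ & $0$ & & $\emptyset$\\
\hline
5 & $\SL_{n+2}\times\Sp_{2p+2}$ & $n\ge3$ & $\binom{n-1}{2}-1+b_p$ & $\SL_{n-2}\times\Sp_{2p-2}$ & $\emptyset$\\
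 & $\quad\supset\SL_n\times\Sp_2\times\Sp_{2p}$ & & & & \\
\hline
6 & $\Sp_{2p+2}\times\Sp_{2q+2}\times\Sp_{2l+2}$ & & $b_p+b_q+b_l$ & $\Sp_{2p-2}\times\Sp_{2q-2}\times\Sp_{2l-2}$ & $\emptyset$\\
 & $\quad\supset\Sp_{2p}\times\Sp_{2q}\times\Sp_{2l}\times\Sp_2$ & & & & \\
\hline
7 & $\Sp_{2p+2}\times\Sp_{2q+2}$ & $p+q\ge1$ & $1+b_p+b_q$ & $\bbC^\times\times\Sp_{2p-2}\times\Sp_{2q-2}$ & every $\{\alpha\}$,\\
 & $\quad\supset\Sp_{2p}\times\Sp_2\times\Sp_{2q}$ & & & & $\alpha\in\Pi_H$\\
\hline
8 & $\Sp_{2p+2}\times\Sp_4\times\Sp_{2q+2}$ & & $b_p+b_q$ & $\Sp_{2p-2}\times\Sp_{2q-2}$ & $\emptyset$\\
 & $\quad\supset\Sp_{2p}\times\Sp_2\times\Sp_2\times\Sp_{2q}$ & & & & \\
\hline
\end{tabular}
\vspace{2mm}
\caption{$G$ not simple. Unless stated otherwise, $p,q,l\ge0$.}\label{table2}
\end{table}

\begin{remark}
Groups are given up to isogeny, and $S$ is listed only where it is used. The embeddings in Table \ref{table2} are block diagonal. In nos.~1--7 the factor $\SL_n$, $\Sp_4$, $\SO_n$ or $\Sp_2=\SL_2$ is embedded diagonally in all the displayed factors of $G$. In no.~8 each $\Sp_2$ is embedded diagonally in $\Sp_4$ and in one of the outer factors. The column $d$ is plain arithmetic. For it, note that $\dim\Sp_{2p}-|R^+_{\Sp_{2p+2}}|=b_p-1$, and that $b_p$ is the dimension of a Borel subgroup of $\Sp_{2p-2}$.
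\end{remark}

\begin{theorem}\label{thm: main}
Let $(G,H)$ be strictly indecomposable and not symmetric. Then $(G,H,P_I)$ is a MFS if and only if $(G,H)$ occurs in Table \ref{table1} or Table \ref{table2} and $I$ is contained in one of the sets in the last column.
\end{theorem}

\begin{remark}\label{rk: corrections}
The last column differs from that of the May 2014 version of \cite{vP} as follows. In nos.~1a, 1b and 6 of Table \ref{table1} and no.~7 of Table \ref{table2} there are more MFSs than listed there. In no.~4 of Table \ref{table1} and nos.~3, 5, 6, 8 of Table \ref{table2} the proper parabolic subgroups listed there are not spherical. One sees at once that these five rows need a change: the smallest member of each family has $d=0$, so Proposition \ref{prop: fiber}(a) forces $P=H$.
\end{remark}

We first justify the column $S$. In every row where it is filled, the listed group has a Borel subgroup of dimension $d$. So Proposition \ref{prop: fiber}(b) applies once the following is known.

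\begin{lemma}\label{lemma: S}
Each group $S$ in the tables is of the form $Z_H(\xi)^\circ$ with $\xi\in\lah_0^\perp$.
\end{lemma}

\begin{proof}
For $b\le a+1$ let $M_{a,b}$ be the $a\times b$ matrix, over $\bbC$ or the quaternions $\bbH$, with entries $1,2,\dots,c$ on the diagonal, $c=\min(a,b)$, and zeros elsewhere. Then $M_{a,b}^*M_{a,b}$ is diagonal with distinct real entries. Hence, for unitary $A$ and $g$,
\begin{equation}\label{eq: M}
AM_{a,b}\,g^{-1}=M_{a,b}\quad\Longleftrightarrow\quad g=\diag(g_1,\dots,g_b)\ \text{ and }\ A=\diag(g_1,\dots,g_c,A')\ \text{ for some }A'.
\end{equation}
In each case we give an $H_0$-submodule of $\lah_0^\perp$ and a vector $\xi$ in it.

\emph{Table \ref{table1}, no.~1.} Take $M_{m,n}\in\bbC^{m\times n}$. By (\ref{eq: M}), $S$ consists of the pairs $(\diag(t,A'),t)$ with $t\in\SL_n$ diagonal and $A'\in\SL_k$.

\emph{No.~6.} Take $\sum_{i=1}^n i\,e_{2i-1}\wedge e_{2i}\in\Lambda^2\bbC^{2n+1}$. Its stabilizer in $\SU(2n+1)$ preserves the $n$ planes and the form on each of them, so it is the block subgroup $\SU(2)^n$.

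\emph{Nos.~8, 10, 12.} The modules are $\bbR^8\oplus\bbR^7$, $\bbR^7$ and $\bbC^3$. Take all components non-zero, and use $S^7=\Spin(7)/\G_2$, $S^6=\G_2/\SU(3)$ and $S^5=\SU(3)/\SU(2)$.

In the remaining cases we write $\Sp(p)$ for the compact form of $\Sp_{2p}$, so that $\Sp(1)=\SU(2)$ is the group of unit quaternions $u$. Each block subgroup $\Sp(p)\times\Sp(1)\subset\Sp(p+1)$ contributes a summand $\bbH^p$ to $\lah_0^\perp$, in which we always take the component $M_{p,1}$. For $p\ge1$ this restricts the element of $\Sp(p)$ to $\diag(u,A')$ with $A'\in\Sp(p-1)$. The other components of $\xi$ determine $u$. A diagonal $\Sp(1)$ in $a$ factors of $G_0$ contributes $a-1$ copies of $\ImH$, on which $u$ acts by conjugation.

\emph{Table \ref{table1}, no.~4.} Here $u\in\U(1)$. Take $\qj\in\bbR\qj+\bbR\qk$. Then $u=\pm1$.

\emph{Table \ref{table2}, no.~7.} Take $\qi\in\ImH$. Then $u\in\U(1)$.

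\emph{No.~6.} Take $(\qi,\qj)\in\ImH\oplus\ImH$. Then $u=\pm1$.

\emph{No.~8.} Take $(\qi,1,\qj)\in\ImH\oplus\bbH\oplus\ImH$, where $(u,u')$ acts on the middle summand by $x\mapsto uxu'^{-1}$. Then $u=u'$ commutes with $\qi$ and $\qj$, so $u=u'=\pm1$.

\emph{No.~2.} Take $M_{p,2}\in\bbH^{p\times2}$ and $\left(\begin{smallmatrix}\qi&1\\-1&\qj\end{smallmatrix}\right)\in\mathfrak{sp}(2)$. By (\ref{eq: M}) the element of $\Sp(2)$ is $\diag(u,u')$, and $u=u'=\pm1$ as in no.~8. What remains is the block subgroup $\Sp(p-2)$.

\emph{Nos.~3, 5.} The component of an element of $H_0$ in $\SU(n+2)$ is $\diag(A,zu)$, with $z\in\U(1)$ and $z^2\det A=1$; in no.~5 we have $z=1$. Take $M_{n,2}\in\bbC^{n\times2}$ and $\qj\in\ImH$. Then $u$ is diagonal and commutes with $\qj$, so $u=\pm1$. On the identity component, $A=\diag(z,z,A')$ with $z^4\det A'=1$ if $n\ge2$, and $A=z=1$ if $n=1$.
\end{proof}

\section{Fundamental representations}\label{section: fundamental}

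Let $S\subset H$ be any connected reductive subgroup and let $I\subset\Pi_H$. For $\alpha\in I$ decompose $V_\alpha$ into irreducible $S$-modules, indexed by a set $\Omega_\alpha$. Let $f_\nu$ be a highest weight vector of the summand $\nu$, and let $\lambda_\nu$ be its weight. Write $\Omega_I$ for the disjoint union of the $\Omega_\alpha$, $\alpha\in I$.

\begin{definition}
A relation is a non-zero family of integers $(n_\nu)_{\nu\in\Omega_I}$ with
$$\sum_{\nu\in\Omega_I}n_\nu\lambda_\nu=0\qquad\text{and}\qquad\sum_{\nu\in\Omega_\alpha}n_\nu=0\quad\text{for all }\alpha\in I.$$
The set $I$ is free if there is no relation. We put $r=|\Omega_I|-|I|$, and we let $N$ be the number of positive roots of $S$ that are not orthogonal to all the $\lambda_\nu$.
\end{definition}

Thus $\{\alpha\}$ is free when the $\lambda_\nu$ are affinely independent. The number $N$ is the dimension of the flag variety of $S$ given by the fundamental weights that occur in the $\lambda_\nu$. Replacing the $V_\alpha$ by their duals replaces $\lambda_\nu$ by $-w_0\lambda_\nu$, with $w_0$ the longest Weyl group element of $S$. This affects neither freeness nor $r$ and $N$.

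\begin{proposition}\label{prop: test}
\textup{(a)} If $X_I$ is $S$-spherical, then $I$ is free.

\textup{(b)} If $I$ is free and $r+N\ge\dim X_I$, then $X_I$ is $S$-spherical.
\end{proposition}

\begin{proof}
By the Borel--Weil Theorem, $V_\alpha$ is the space of sections of a line bundle $L_\alpha$ on $X_I$. The $L_\alpha$ with $\alpha\in I$ freely generate the monoid of effective divisor classes.

(a) The class $L_\alpha$ is not a sum of two non-zero effective classes, so the divisor $D_\nu$ of $f_\nu$ is prime. The $D_\nu$ are distinct, since sections with the same divisor are proportional sections of the same bundle. A relation would give a $B_S$-invariant rational function $\prod f_\nu^{n_\nu}$ with divisor $\sum n_\nu D_\nu\ne0$. Such a function is not constant, so $B_S$ would have no open orbit.

(b) The section $f=\prod_\nu f_\nu$ is a highest weight vector of weight $\lambda=\sum_\nu\lambda_\nu$. Take $x\in X_I$ with $f(x)\neq0$. We exhibit $r+N$ functions, regular at $x$, and $r+N$ elements of $\lab_S$, such that the matrix of derivatives at $x$ is triangular and invertible. Then $\dim B_Sx\ge r+N$, so this orbit is open.

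Fix $\nu_\alpha\in\Omega_\alpha$ for each $\alpha\in I$, and let $v_1,\dots,v_r$ be the quotients $f_\nu/f_{\nu_\alpha}$ with $\nu\in\Omega_\alpha\setminus\{\nu_\alpha\}$. Since $I$ is free, their weights are linearly independent. So there are $t_1,\dots,t_r$ in the Cartan subalgebra of $\las$ with $t_av_b=\delta_{ab}v_b$. Note that $v_b(x)\ne0$.

Let $\gamma_1,\dots,\gamma_N$ be the positive roots with $\langle\lambda,\gamma_i^\vee\rangle\ne0$, in order of non-decreasing height. Choose root vectors with $[e_{\gamma_i},e_{-\gamma_i}]=\gamma_i^\vee$ and put $w_i=(e_{-\gamma_i}f)/f$. Positive root vectors annihilate all the $f_\nu$. Hence $e_{\gamma_j}v_b=0$ and
$$e_{\gamma_j}w_i=\frac{e_{\gamma_j}e_{-\gamma_i}f}{f}=\begin{cases}\langle\lambda,\gamma_i^\vee\rangle\ne0&\text{if }j=i,\\ 0&\text{if }j>i.\end{cases}$$
The second case holds because $\lambda+\gamma_j-\gamma_i$ is not a weight of the module generated by $f$. So $t_1,\dots,t_r,e_{\gamma_1},\dots,e_{\gamma_N}$ and $v_1,\dots,v_r,w_1,\dots,w_N$ are as required.
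\end{proof}

We need two kinds of relations. One comes from two disjoint pairs of summands, each pair within a single $V_\alpha$, whose highest weights have the same difference. The other comes from a repeated summand.

\begin{corollary}\label{cor: centralizer}
If every simple factor of $H$ contains a subgroup $\SL_2$ that commutes with $S$, then $X_I$ is $S$-spherical only for $I=\emptyset$.
\end{corollary}

\begin{proof}
Let $\alpha\in I$. The $\SL_2$ in the simple factor to which $\alpha$ belongs acts non-trivially on $V_\alpha$. So $\mathrm{End}_S(V_\alpha)$ is not commutative, and $V_\alpha|_S$ has a repeated summand.
\end{proof}

If $P_I$ is spherical in $G$, then so is $P_{J}\supset P_I$ for each $J\subset I$. It therefore remains to exclude the sets that are not allowed by the tables, and to verify the listed ones. We write $\eta_1,\eta_2,\dots$ for the fundamental weights of the relevant simple factor of $S$, and $\eta_0=0$.

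\begin{proof}[Proof of Theorem \ref{thm: main} for Table \ref{table1}]
\emph{Nos.~2, 3, 5, 7, 9.} Every $X_I$ with $I\neq\emptyset$ has dimension greater than $d$.

\emph{No.~4.} The block $\Sp_2\subset\Sp_{2p}$ commutes with $S=\Sp_{2p-2}$, so Corollary \ref{cor: centralizer} applies.

\emph{Nos.~6, 8, 10, 12.} The listed sets are the only non-empty ones with $\dim X_I\le d$, and for them $\dim X_I=d$. Up to duality the data are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|c|c}
no. & $I$ & $V_\alpha|_S$ & $r$ & $N$\\
\hline
6, and 12 with $n=1$ & $\{\alpha_1\}$ & $\bbC\oplus\bbC^2\oplus\dots\oplus\bbC^2$, one $\bbC^2$ for each $\SL_2$ & $n$ & $n$\\
8, 10 & $\{\alpha_1\}$ & $\bbC\oplus\bbC^3\oplus(\bbC^3)^\vee$ & $2$ & $3$\\
10 & $\{\alpha_2\}$ & $\mathfrak{sl}_3\oplus\bbC^3\oplus(\bbC^3)^\vee$ & $2$ & $3$
\end{tabular}
\end{center}
In each line the highest weights are affinely independent and $r+N=d$.

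\emph{No.~11.} The bound $\dim X_I\le9$ leaves only $I=\{\alpha_1\}$, for which $P_I$ stabilizes a line in $\bbC^{10}$. Under $\Spin_{10}$ we have $\bbC^{27}=\bbC\oplus\bbC^{10}\oplus\bbC^{16}$, so $\bbC^{10}$ occurs at least twice in $\mathrm{End}(\bbC^{27})=\bbC\oplus\mathfrak{e}_6\oplus V$, where $V$ is irreducible of dimension $650$. It does not occur in $\mathfrak{e}_6=\bbC\oplus\mathfrak{so}_{10}\oplus\bbC^{16}\oplus(\bbC^{16})^\vee$. So $V$ contains two independent $P_I$-eigenvectors $v,w$ of the same weight. If $\phi\in V^\vee$ is a $B$-eigenvector, then $\phi(gv)/\phi(gw)$ is a non-constant $B$-invariant rational function on $G/P_I$, as in \cite{VK}. Hence $P_I$ is not spherical.

\emph{No.~1.} Let $\tau_1,\dots,\tau_n$ be the diagonal characters of the torus $(\bbC^\times)^{n-1}\subset\SL_n$, and put $\tau_A=\sum_{i\in A}\tau_i$ for $A\subset\{1,\dots,n\}$. Put $\eta_k=0$. The highest weights of $S$ are
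\begin{align*}
&\tau_A+\eta_{j-|A|}\quad(0\le j-|A|\le k)&&\text{in }V_{\alpha_j}=\Lambda^j(\bbC^n\oplus\bbC^k),\\
&\tau_A\quad(|A|=j)&&\text{in }V_{\beta_j}=\Lambda^j\bbC^n.
\end{align*}

Let $n=1$. Then $V_{\alpha_j}$ has the two highest weights $\eta_j$ and $\eta_{j-1}$. Their differences, for $1\le j\le k$, are the $k$ weights of $\bbC^k$, whose only linear dependence is that their sum vanishes. So $I$ is free if and only if $I\ne\Pi_H$. If $I$ omits exactly one root, then all the $\eta_j$ occur, and
$$r+N=(m-2)+\tbinom{m-1}{2}=\tbinom m2-1=\dim X_I.$$

Let $n\ge2$. Each occurring set $A$ with $1\in A$ and $2\notin A$, together with the set obtained by exchanging $1$ and $2$, gives a pair of highest weights with difference $\tau_1-\tau_2$. These pairs are disjoint, so a free set $I$ admits at most one. In $V_{\beta_j}$ there are $\binom{n-2}{j-1}$ of them. In $V_{\alpha_j}$ there is at least one for each size $|A|$ between $\max(1,j-k)$ and $\min(n-1,j)$, and the number of these sizes is $\min(j,\,m-j,\,n-1,\,k+1)\ge1$. Therefore a non-empty free set consists of a single root, and up to duality this root is in the following list.
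\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|c|c}
root & highest weights & free & $r$ & $N$\\
\hline
$\beta_1$ & $\tau_1,\dots,\tau_n$ & always & $n-1$ & $0$\\
$\alpha_1$ & $\tau_1,\dots,\tau_n,\ \eta_1$ & iff $k\ge2$ & $n$ & $k-1$\\
$\alpha_j$, $2\le j\le k$, $n=2$ & $\eta_{j-2},\ \eta_{j-1}\pm\tau_1,\ \eta_j$ & iff $k\ge3$ & $3$ & $j(k-j)+2j-3$
\end{tabular}
\end{center}
In the last line $N$ is the dimension of the variety of flags of type $(j-2,j-1,j)$ in $\bbC^k$, which fibers over the Grassmannian of $j$-planes with fibers of dimension $2j-3$. The sums $r+N$ are $n-1$, $m-1$ and $j(m-j)$, and these are the dimensions of $X_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} for Table \ref{table2}]
\emph{Nos.~1, 4.} Here $d=0$.

\emph{Nos.~2, 3, 5, 6, 8.} By the proof of Lemma \ref{lemma: S}, the group $S$ projects trivially to the diagonally embedded factors $\Sp_2$ and $\Sp_4$. In each of the other simple factors of $H$ it commutes with the first block $\SL_2=\Sp_2$. So Corollary \ref{cor: centralizer} applies.

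\emph{No.~7.} Consider a simple factor $\Sp_{2s}$ of $H$, where $s\in\{p,1,q\}$, with simple roots $\alpha_1,\dots,\alpha_s$. Its natural module is $E\oplus W$, where $\bbC^\times\subset S$ acts on the plane $E$ with weights $\pm\tau$, and $\Sp_{2s-2}\subset S$ acts on $W$. Put $\chi_i=\Lambda^iW-\Lambda^{i-2}W$ in the representation ring. This is irreducible of highest weight $\eta_i$ for $0\le i\le s-1$, and zero for $i=-1$ and $i=s$. We have
$$V_{\alpha_j}=\Lambda^j(E\oplus W)-\Lambda^{j-2}(E\oplus W)=\chi_{j-2}+E\chi_{j-1}+\chi_j.$$
So the highest weights are $\eta_{j-2}$, $\eta_{j-1}\pm\tau$ and $\eta_j$, where the first is absent if $j=1$ and the last is absent if $j=s$. They are affinely independent. Every fundamental representation of $H$ contains a pair with difference $2\tau$. Hence $I$ is free if and only if $|I|\le1$.

For $I=\{\alpha_j\}$ the variety $X_I$ is an isotropic Grassmannian, of dimension $\delta(s,j)=j(2s-j)-\binom j2$. Counting dimensions of isotropic flag varieties of $W$ gives
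$$(r,N)=\begin{cases}(1,\ 0)&\text{if }j=s=1,\\ (2,\ 2s-3)&\text{if }j=1<s,\\ (3,\ \delta(s-1,j)+2j-3)&\text{if }1<j<s,\\ (2,\ \binom s2+s-2)&\text{if }1<j=s.\end{cases}$$
In all four cases $r+N=\delta(s,j)$.
\end{proof}

\section{The center}\label{section: center}

The tables of \cite{vP} contain only strictly indecomposable pairs, and this is how the classification is quoted in \cite{PvP}. Further indecomposable triples arise when several pairs are glued along the center of $H$. The usual treatment of such pairs, which is the case $P=H$, extends to them as follows.

Let $(G,H,P)$ be any triple with $P\subset H$ parabolic. After an isogeny, $(G,H')=\prod_i(G_i,H_i')$ with indecomposable factors. Let $H_i$ and $P_i$ be the projections of $H$ and $P$ to $G_i$, and put $C_i=H_i/H_i'$. Let $K$ be the set of indices $i$ for which $(G_i,H_i',P_i\cap H_i')$ is not a MFS.

\begin{proposition}
The triple $(G,H,P)$ is a MFS if and only if every $(G_i,H_i,P_i)$ is a MFS and the map $H\to\prod_{i\in K}C_i$ is surjective.
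\end{proposition}

\begin{proof}
Put $\widehat H=\prod H_i$ and $\widehat P=\prod P_i$. Then $\widehat H'=H'$ and $P=\widehat P\cap H$. If $P$ is spherical, so is $\widehat P$. We may therefore assume that there are Borel subgroups $B_i\subset G_i$ with $B_iP_i$ open. Put $B=\prod B_i$.

The fiber of $G/P\to G/\widehat P$ is the torus $\widehat H/H$, on which $B\cap\widehat P$ acts by translations. So $P$ is spherical if and only if $B\cap\widehat P\to\widehat H/H$ is surjective. The same argument, applied to $P_i\cap H_i'\subset P_i$, shows that $B_i\cap P_i\to C_i$ is surjective exactly when $i\notin K$. In the lists of \cite{Kramer,Brion,Mikityuk}, symmetric pairs included, the center of $H_i$ has dimension at most one. So the image of $B_i\cap P_i$ is finite for $i\in K$. Thus the image of $B\cap\widehat P$ in $\prod C_i$ has identity component $\prod_{i\notin K}C_i$, and the claim follows.
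\end{proof}

The pairs $(G_i,H_i)$ and $(G_i,H_i')$ are strictly indecomposable. Both conditions are therefore decided by Theorem \ref{thm: main}, together with \cite{HNOO} for those factors that are symmetric.

\end{document}
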